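# Detecting $p$-Hacking and Separating It from Publication Bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of $p$-values across studies can fail to reveal $p$-hacking, and it does not distinguish $p$-hacking from publication bias. We show that recording each study's sample size resolves both problems when sample size is independent of the true effect. Researchers may apply any rule to finitely many analyses, and the publication probability is an unknown function of the reported statistic. Under regularity conditions, the published data identify the distribution of true effects, and $p$-hacking is never observationally equivalent to publication bias alone. Under mild shape restrictions, the two mechanisms are identified separately. We give tests with finite-sample size control. We also show that the true size of published tests can be learned from $n$ studies at the rate $n^{-1/2+o(1)}$, and we determine the $o(1)$ term to first order.

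## 1 Introduction

Published test statistics pass through two filters. Researchers decide which analysis to report ($p$-hacking), and journals decide which reports to print (publication bias). Meta-analysts want to know whether the first filter is at work, whether it can be told apart from the second, and what the literature would show without either.

The distribution of $p$-values, or $p$-curve, answers these questions poorly. Elliott, Kudrin and Wüthrich (2022a) derived testable restrictions on it. The same authors (2022b, henceforth EKW) found that tests of these restrictions often have little power, especially when researchers report the smallest of several $p$-values. They also noted that a rejection cannot be attributed to $p$-hacking rather than publication bias. Kudrin (2024) and Faridani (2025) developed more powerful tests, but Faridani also showed that the difficulty lies in the data: some simple forms of $p$-hacking produce exactly the $p$-curve of an honest literature.

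Corrections have therefore relied on a model of $p$-hacking or on special data. The closest result to ours is due to Andrews and Kasy (2019). They identify publication bias and true effects nonparametrically when precision is independent of the true effect. That result takes the distribution of the statistic before publication as known, and they use replication studies to go further. Moss and De Bin (2023), Mathur (2024), McCloskey and Michaillat (2024), and Cai, Pernoud and Xu (2026) work with specific models of researcher behavior. Brodeur et al. (2023) separate the two filters using journal submissions.

We keep the independence assumption of Andrews and Kasy and leave the $p$-hacking strategy unknown. The data are the reported statistics and sample sizes of published studies. We find the following.

1. **True effects are identified, and publication bias cannot imitate $p$-hacking** (Theorem 2). Suppose further that $p$-hacking only lowers $p$-values, some researchers are honest, and the publication probability is piecewise polynomial. Then the $p$-hacking strategy and the publication rule are identified separately.
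2. **Size distortions are detectable for every distribution of true effects** (Theorems 1 and 3). One test covers both the threshold and the minimum approach of EKW. It controls size in finite samples and detects a fraction of $p$-hackers of order $n^{-1/2}$.
3. **The true size of published tests can be estimated at a nearly parametric rate** (Theorem 4). For bounded effects, the minimax rate is $n^{-1/2}\exp\{(b^*+o(1))\log n/\log\log n\}$, with an explicit constant $b^*$.

To illustrate, consider a researcher who tries a second dataset when her first one-sided statistic falls below the cutoff $t_0$. By EKW's formulas, the density of her report jumps at $t_0$ by the factor $\{1+\Phi(t_0-h)\}/\{2\Phi(t_0-h)\}$, where $h$ is the effect times the square root of the sample size. Publication bias also creates a jump, but its factor is the same at every sample size. The general distinction is that *$p$-hacking moves probability, while publication bias removes it*. Continued to complex sample sizes, this conservation law forces a certain entire function to have no zeros, and Hadamard's theorem then makes that function constant.

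Several ingredients come from earlier work. Egger et al. (1997) extrapolate to zero precision by linear regression, and Irsova et al. (2025) use sample size as a measure of precision that resists manipulation. The noise-adding identity behind our first test is from Andrews and Kasy (2019). Our rate calculation adapts the extrapolation arguments of Demanet and Townsend (2019) and Batenkov, Demanet and Mhaskar (2019). All proofs are in the Appendix.

## 2 Setup

### 2.1 The Null Distribution of Reported Statistics

A study has a standardized true effect $\theta$ and a sample size $N$. Let $S=\sqrt N$, and let $h=S\theta$ be the local effect. The distribution of $\theta$ across all studies, published or not, is $\Pi$. Throughout, $Z$ and $Z'$ are independent standard normal variables.

The researcher's preferred specification yields a statistic $T_1$ with distribution $k_0(\cdot\mid h)$. We treat two cases together.

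- In the **signed case** ($q=1$), $T_1=h+Z$.
- In the **two-sided case** ($q=2$), $T_1=|h+Z|$. Here we assume that researchers treat both signs alike, and we take $\theta\ge0$.

We call $\Pi$ *nondegenerate* if it is not symmetric about zero (signed case) or is not the point mass at zero (two-sided case).

### 2.2 The Distribution under $p$-Hacking

The researcher reports a statistic $T$ with distribution $k(\cdot\mid h)$. We call $k$ the *strategy*. No $p$-hacking means $k=k_0$. In the two-sided case, $T\ge0$ and $k(\cdot\mid-h)=k(\cdot\mid h)$.

**Assumption 1 (Finite search).** There are $V<\infty$ and a Markov kernel $Q$ such that
$$k(A\mid h)=E\,Q(A\mid h+Z/\sqrt V).$$

This limits the information in the researcher's data, but not what she does with it. Suppose she sees a vector $X\sim\mathcal N(ha,\Sigma)$ with $a$ in the range of $\Sigma$, along with independent variables whose distribution is free of $h$. A sufficient statistic is then distributed as $\mathcal N(h,1/v)$, where $v=a'\Sigma^{+}a$. So every randomized reporting rule satisfies Assumption 1 for any $V\ge v$. Mixtures of such rules across researchers also satisfy it.

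Some results use one or more of the following conditions.

- **(C) Consistency.** $T/h\to1$ in probability as $h\to\infty$, and in the signed case also as $h\to-\infty$.
- **(D) Decay.** For some $\eta>0$ and every $a>0$, there is a $C_a$ with $k([-a,a]\mid h)\le C_ae^{-\eta h^2}$ for all $h$.
- **(U) Upward search.** The pair $(T,T_1)$ is generated as in Assumption 1, and $T\ge T_1$.

EKW study the *minimum* approach, which reports the smallest available $p$-value, and the *threshold* approach, which does so only if the first result is insignificant. With two-sided tests, both satisfy all three conditions in EKW's analytical examples of selecting controls, instruments and datasets. With signed statistics, the same holds for controls and datasets. Condition (D) follows from a union bound over the available statistics.

Two-sided selection among standard errors satisfies Assumption 1, (D) and (U) when the ratios of the standard errors are independent of the estimate and have a fixed distribution.

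### 2.3 Impact of Publication Bias

**Assumption 2 (Publication).** A study is published with probability $w(T)$, where $w$ is measurable and $0<\underline w\le w\le1$.

**Assumption 3 (Sample sizes).** Before publication, $\theta$ and $S>0$ are independent. The strategy depends on $(\theta,S)$ only through $h$, and publication depends only on $T$. The support of $S$ contains a nondegenerate interval.

Assumptions 1–3 are maintained throughout. A *model* consists of $(\Pi,k,w)$ and a distribution of $S$, all unknown. We observe $n$ independent published pairs $(T_i,S_i)$. Two models are *observationally equivalent* if they give these pairs the same distribution.

For bounded measurable $g$, define
$$K(g\mid h)=\int g(t)w(t)\,k(dt\mid h),\qquad F(g\mid s)=\int K(g\mid s\theta)\,\Pi(d\theta),\qquad c(s)=F(1\mid s).$$
We identify sets with their indicators. The distribution of a published statistic given $S=s$ is
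$$f(\cdot\mid s)=F(\cdot\mid s)/c(s).$$
The publication rate $c(s)$ is not observed.

The measure $\nu=f(\cdot\mid0)$ is the distribution of a published statistic whose null hypothesis is true. If $A$ is the rejection region of a test with nominal size $\alpha$, then $\nu(A)$ is its true size among published studies.

## 3 Implications of $p$-Hacking

We use two alternative conditions on true effects.

- **(L) Light tails.** $E\exp(|\theta|^{2+\epsilon})<\infty$ for some $\epsilon>0$.
- **(P) Power series at zero.** In the two-sided case, $E\theta^\epsilon<\infty$ for some $\epsilon>0$, and on some interval $[0,\theta_0)$ the distribution $\Pi$ has a density with asymptotic expansion $\sum_{j\ge0}\pi_j\theta^{\gamma+dj-1}$ as $\theta\downarrow0$. Here $\gamma>0$, $d\in\{1,2\}$, $\gamma/d$ is not an integer, and every $\pi_j\ne0$.

Condition (L) holds whenever effects are bounded, and the bound need not be known. Condition (P) holds for the absolute value of a centered normal or Student $t$ variable. It also holds for Gamma distributions with non-integer shape, such as the one EKW calibrate to data.

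### 3.1 Size Distortions

Call a model *regular* if it satisfies (D) or (L). Under (D), the distribution $\Pi$ is completely unrestricted.

**Theorem 1.**

(i) *If two regular models are observationally equivalent, then $f(\cdot\mid s)=f'(\cdot\mid s)$ for every $s\ge0$. In particular, $\nu$ is identified.*

(ii) *Suppose (U) holds and $w$ is nondecreasing. Then $\nu=k_0(\cdot\mid0)$ only if $k=k_0$ and $w$ is constant almost everywhere.*

Honest reporting satisfies (D). So the minimum approach and standard error selection, which Faridani (2025) shows can be invisible in the $p$-curve, are visible across sample sizes. The quantiles of $\nu$ are critical values that are correct for published studies under both filters.

### 3.2 Separating $p$-Hacking from Publication Bias

The next theorem is our main result. A function is *piecewise polynomial* if its domain splits into finitely many intervals, each open on the right, on which it is a polynomial. The intervals and degrees need not be known. Right-continuous step functions are an example.

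**Theorem 2.** *Let $(\Pi,k,w)$ and $(\Pi',k',w')$ be observationally equivalent models that satisfy (C), with $\Pi$ nondegenerate. Suppose that either*

(a) *both models satisfy (L), or*

(b) *both satisfy (D), $\Pi$ satisfies (P), and $w$ and $w'$ are constant for large $t$.*

*Then the following hold.*

(i) *$\Pi=\Pi'$, and there is a constant $\kappa>0$ such that*
$$w(t)\,k(dt\mid h)=\kappa\,w'(t)\,k'(dt\mid h)\quad\text{for all }h.$$

(ii) *$k=k_0$ if and only if $k'=k_0$.*

(iii) *Suppose also that $k$ satisfies (U), that $k\ge\epsilon k_0$ for some $\epsilon>0$, and that $w$ and $w'$ are piecewise polynomial. Then $k=k'$ and $w=\kappa w'$.*

Part (i) identifies the average effect, the share of true nulls, and the distribution of a published statistic at every local effect. Part (ii) says that a literature with $p$-hacking cannot be explained by publication bias, whatever the publication rule. The condition $k\ge\epsilon k_0$ in part (iii) holds if a positive fraction of researchers is honest. That part identifies what would be published if either filter were removed while the other stayed fixed.

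**Remark 1 (Role of the assumptions).** Finite search cannot be dropped. Let all studies share one effect, and let researchers rerun their experiment until a result is accepted, accepting $T$ with probability $w(T)$. This strategy, which is of the type in Moss and De Bin (2023), is observationally equivalent to honest reporting with publication rule $w$.

Some nondegeneracy is needed as well. If $\theta\equiv0$, then $f(\cdot\mid s)=\nu$ for all $s$, and sample sizes add nothing. Finally, Faridani (2025) gives undetectable publication rules that depend on precision as well as on $T$. Assumption 3 excludes these.

## 4 Statistical Tests for $p$-Hacking

**Testing for any selective reporting.** Suppose $S\ge\underline s$ for a known $\underline s>0$. Using independent standard normal $Z_i$, reduce every study to the same precision:
$$\tilde T_i=\frac{\underline s}{S_i}\,T_i+\sqrt{1-\frac{\underline s^2}{S_i^2}}\;Z_i .$$
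In the two-sided case, take the absolute value of the right-hand side. Without selective reporting, $\tilde T_i$ is independent of $S_i$.

Let $R_n$ be the supremum distance between the empirical CDF of the pairs $(\tilde T_i,S_i)$ and the product of its marginals (Blum, Kiefer and Rosenblatt, 1961). Reject when $R_n$ exceeds the $1-\delta$ quantile of the same statistic computed from $n$ pairs of independent uniform variables.

**Theorem 3.**

(i) *If $k=k_0$ and $w$ is constant, the test rejects with probability at most $\delta$, for every $\Pi$ and $n$.*

(ii) *In every regular model with $\nu\ne k_0(\cdot\mid0)$, the rejection probability tends to one.*

(iii) *Fix a regular model $(\Pi,k_1,1)$ with $k_1(\cdot\mid0)\neq k_0(\cdot\mid0)$, and let a fraction $\tau$ of researchers use $k_1$ while the rest are honest. For every $\epsilon>0$ there is a $C$ such that power is at least $1-\epsilon$ whenever $\tau\ge C/\sqrt n$.*

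By contrast, locally valid tests based on the $p$-curve alone have no power beyond size when $\tau$ is of order $n^{-1/2}$ and the support of the local effects contains an interval (Faridani, 2025).

**Testing for $p$-hacking while allowing publication bias.** Suppose $S\in[\underline s,\bar s]$, and fix $B$ and $\underline w$. Let $\mathcal H$ be the set of CDFs of $(T,S)$ generated by $k=k_0$, $|\theta|\le B$, $w\ge\underline w$, and any distribution of $S$ on $[\underline s,\bar s]$. Let $\hat H$ be the empirical CDF of the published pairs.

**Corollary 1.** *There is a constant $C_\delta$ such that the test rejecting when*
$$\inf_{H\in\mathcal H}\|\hat H-H\|_\infty>C_\delta/\sqrt n$$
*has level $\delta$ on $\mathcal H$ for every $n$. It is consistent against every model that satisfies (C) and (L), has nondegenerate $\Pi$, and has $k\ne k_0$.*

## 5 The Relationship between Power and Size Distortions

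Theorem 1 rests on extrapolation, which could be too unstable to be useful. We now show that it costs only a subpolynomial factor.

Fix $V\ge3$, $B>0$ and $\underline w\in(0,1]$. Let $\mathcal M$ be the class of all models with these constants and $|\theta|\le B$. We condition on the published values $s_1\le\dots\le s_n$ of $S$, which lie in $[\underline s,\bar s]$ with $0<\underline s<\bar s$.

We say the design is *spread out* if, for a fixed $c_0>0$, every subinterval of length $\ell\ge(\log n)^{-2}$ contains at least $c_0\ell n$ of the $s_i$. This allows sample sizes on a fine grid. It holds with probability tending to one if $S$ has a density bounded away from zero on $[\underline s,\bar s]$.

Let $A=(t_0,\infty)$ have nominal size $\alpha=k_0(A\mid0)\in(0,1)$ and true size $\alpha^*=\nu(A)$. Put $x_i=s_i^q$ and $W_i=1\{T_i\in A\}$. Let $\mathcal C$ be the set of pairs of real power series $a(x)=\sum a_jx^j$ and $c(x)=\sum c_jx^j$ such that
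$$c(0)\ge\underline w,\qquad |a_j|,|c_j|\le B_j:=\Big(\frac{eVB^2}{qj}\Big)^{qj/2},\qquad B_0:=1.$$
With $\lambda_n=\sqrt{\log(2/\delta)/(2n)}$, define
$$I_n=\Big\{\frac{a(0)}{c(0)}:\ (a,c)\in\mathcal C,\ \ \max_{l\le n}\Big|\frac1n\sum_{i\le l}\big(W_i\,c(x_i)-a(x_i)\big)\Big|\le\lambda_n\Big\}.$$
The constraints are linear in $(a,c)$, so $I_n$ is an interval. Finally, let
$$r_n(b)=n^{-1/2}\exp\Big(\frac{b\log n}{\log\log n}\Big),\qquad b^*=\frac1q\log\frac{\bar s^{\,q/2}+\underline s^{\,q/2}}{\bar s^{\,q/2}-\underline s^{\,q/2}}.$$

**Theorem 4.**

(i) *For every $n$, every design and every model in $\mathcal M$, $\Pr(\alpha^*\in I_n)\ge1-\delta$. If the design is spread out and $b>b^*$, then for all large $n$ the length of $I_n$ is at most $r_n(b)$, whatever the data.*

(ii) *Let $b<b^*$. For all large $n$, $\mathcal M$ contains a model with $\alpha^*-\alpha\ge r_n(b)$ whose data are within $o(1)$ in total variation of the data from a model in $\mathcal M$ without selective reporting. In this model there is no publication bias, and researchers use only three independent datasets.*

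Rejecting when $\alpha\notin I_n$ therefore gives power at least $1-\delta$ against every model in $\mathcal M$ whose size distortion exceeds $r_n(b)$, for $b>b^*$. The guarantee does not otherwise depend on the strategy or on $\Pi$. By part (ii), no test can give such a guarantee for $b<b^*$.

**Remark 2 (Effects are harder to estimate).** The average effect cannot be estimated faster than $(\log n)^{-1/2}$, even if the mean squared difference between $T$ and its honest counterpart is uniformly bounded.

To see this, let $Y=h+Z/\sqrt V$, $L=\sqrt{\log n}$ and $\lambda=1+1/L$. Report $\lambda Y+\sqrt{1-\lambda^2/V}\,Z'$ if $|Y|\le L$, and the honest statistic $Y+\sqrt{1-1/V}\,Z'$ otherwise. In the two-sided case, take absolute values. When $\theta\equiv B/2$, we have $\Pr(|Y|>L)=o(1/n)$. The data are then within $o(1)$ in total variation of honest data with $\theta\equiv\lambda B/2$.

## 6 Conclusion

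Statistics and sample sizes together identify what the $p$-curve alone cannot: the true size of published tests, the distribution of true effects, and the presence of $p$-hacking as distinct from publication bias. None of this requires a model of how researchers search.

The price is Assumption 3. It fails if researchers choose sample sizes using knowledge of their effects, or if the strategy changes with the sample size. In those cases a rejection need not indicate selective reporting. We also treat normality as exact and studies as independent, and we have not studied computation or finite-sample power.

Two questions remain open. We do not know whether Theorem 2 holds for all nondegenerate $\Pi$, and we have not determined how fast $k$ and $w$ can be estimated separately.

## Appendix: Detailed Derivations

The letter $C$ denotes constants that may change from line to line. Primes refer to a second model.

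### A.1 Analyticity

**Lemma 1.** *Let $g$ be bounded and measurable.*

(a) *$K(g\mid\cdot)$ extends to an entire function, and $|K(g\mid h)|\le e^{V(\operatorname{Im}h)^2/2}K(|g|\mid\operatorname{Re}h)$.*

(b) *The map $s\mapsto F(\cdot\mid s)$ is continuous in total variation on $\mathbb R$.*

(c) *Under (L), $F(g\mid\cdot)$ is entire of finite order.*

(d) *Under (D), $F(A\mid\cdot)$ is real analytic on $(0,\infty)$ for every bounded Borel set $A$.*

*Proof.* By Assumption 1, $K(g\mid h)$ is the integral of the bounded function $y\mapsto\int gw\,dQ(\cdot\mid y)$ against the $\mathcal N(h,1/V)$ density. This density is entire in $h$. Its modulus is $e^{V(\operatorname{Im}h)^2/2}$ times its value at $\operatorname{Re}h$, which gives (a). It is continuous in $L^1$ as a function of real $h$, so (b) follows by dominated convergence.

For (c), Young's inequality gives $V\theta^2|s|^2/2\le|\theta|^{2+\epsilon}+C|s|^{2+4/\epsilon}$. So the integral defining $F(g\mid s)$ is locally uniformly dominated, and it is at most $C\exp(C|s|^{2+4/\epsilon})$ in modulus.

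For (d), let $A\subset[-a,a]$. On the sector where $\operatorname{Re}s>0$ and $V(\operatorname{Im}s)^2<2\eta(\operatorname{Re}s)^2$, part (a) and (D) give $|K(A\mid s\theta)|\le C_a$ for every $\theta$. The integral over $\theta$ is therefore analytic on this sector. ∎

**Lemma 2.** *Let $F(\cdot\mid s)$ and $F^*(\cdot\mid s)$ be nonzero finite measures indexed by $s$ in an open interval $J$. Suppose their values on bounded sets are real analytic in $s$. If the two measures are proportional for each $s$ in a subinterval, they are proportional for each $s\in J$.*

*Proof.* For bounded $A$ and $A'$, the analytic function $F(A\mid s)F^*(A'\mid s)-F(A'\mid s)F^*(A\mid s)$ vanishes on the subinterval, and hence on $J$. Let $A'$ increase to $\mathbb R$. ∎

### A.2 Proof of Theorem 1

(i) Since $c(s)>0$, publication does not change the support of $S$. Observational equivalence gives $f(\cdot\mid s)=f'(\cdot\mid s)$ for almost every published $s$. By Lemma 1(b), this holds on the support of $S$, and so on an interval. Lemmas 1 and 2 extend it to all $s>0$, and continuity extends it to $s=0$.

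(ii) Since $w$ is nondecreasing, $\nu$ stochastically dominates $k(\cdot\mid0)$. By (U), $k(\cdot\mid0)$ dominates $k_0(\cdot\mid0)$. If $\nu=k_0(\cdot\mid0)$, all three coincide, so $T=T_1$ almost surely at $h=0$. The distributions $\mathcal N(h,1/V)$ are mutually absolutely continuous, so $T=T_1$ almost surely at every $h$. Thus $k=k_0$, and $\nu=k_0(\cdot\mid0)$ forces $w$ to be constant almost everywhere. ∎

### A.3 Proof of Theorem 2

We may multiply $w'$ by a positive constant, since we use only that it is bounded and bounded away from zero.

*Step 1: Conservation of probability.* Both models are regular, so $f(\cdot\mid s)=f'(\cdot\mid s)$ for all $s\ge0$ by Theorem 1. Because $k$ and $k'$ are probability kernels,
$$F(1/w\mid s)=1=F'(1/w'\mid s).$$
Define $G(s)=F'(1/w\mid s)$ and $\tilde G(s)=F(1/w'\mid s)$. Integrating $1/w$ and $1/w'$ against $f=f'$ gives
$$c'(s)=G(s)\,c(s),\qquad c(s)=\tilde G(s)\,c'(s),\qquad G(s)\tilde G(s)=1\qquad(s\ge0).\tag{1}$$

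We also need the behavior at large $s$. Let $m(h)=K(1\mid h)$. For each fixed $\theta$, we have $T/s\to\theta$ in probability as $s\to\infty$. This follows from (C) if $\theta\ne0$ and is immediate if $\theta=0$. Hence, for bounded continuous $\psi$,
$$F\big(\psi(\cdot/s)\mid s\big)=\int\psi(\theta)\,m(s\theta)\,\Pi(d\theta)+o(1).\tag{2}$$
In the signed case, (2) also holds as $s\to-\infty$.

*Step 2(a): $F=F'$ and $\Pi=\Pi'$ under hypothesis (a).* By Lemma 1(c), $G$ and $\tilde G$ are entire of finite order. By (1), $G\tilde G=1$ on all of $\mathbb C$, so $G$ has no zeros.

Hadamard's theorem states that an entire function of finite order without zeros is the exponential of a polynomial. On the real line, $G$ is positive, bounded, and bounded away from zero. The polynomial $\log G$ is thus bounded on $\mathbb R$, and so it is constant.

Rescale $w'$ so that $G=1$. Then $c=c'$ and $F=F'$ for $s\ge0$. By analyticity, $F=F'$ for all real $s$.

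Now average (2) over $s=\pm e^u$ with $u$ uniform on $[0,L]$. In the two-sided case $m$ is even, and we use only $s=e^u$. In both cases, the average of $m(s\theta)$ is
$$m_L(\theta)=\frac1{2L}\int_0^L\{m(e^u\theta)+m(-e^u\theta)\}\,du .$$
For $\theta\ne0$, shifting $u$ by $\log|\theta|$ shows that $m_L(\theta)-m_L(1)\to0$ as $L\to\infty$. Choose a sequence $L\to\infty$ along which $m_L(1)\to\bar m>0$ and $m_L'(1)\to\bar m'>0$. By dominated convergence and $F=F'$,
$$\bar m\,\Pi|_{\theta\ne0}+m(0)\,\Pi|_{\theta=0}=\bar m'\,\Pi'|_{\theta\ne0}+m'(0)\,\Pi'|_{\theta=0}.$$
Since $m(0)=c(0)=c'(0)=m'(0)$, the atoms at zero agree. The remaining parts are proportional and have equal mass, so $\Pi=\Pi'$.

*Step 2(b): $F=F'$ and $\Pi=\Pi'$ under hypothesis (b).* Rescale $w'$ so that $w=w'=w_\infty$ for large $t$. By (C), $m(h)\to w_\infty$ as $h\to\infty$. By (2), the distribution of $T/s$ under $f(\cdot\mid s)$ converges weakly to the normalization of
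$$w_\infty\Pi|_{\theta>0}+m(0)\,\Pi|_{\theta=0}.$$
Under (P) this limit is $\Pi$, which has no atom at zero. The limit is the same for the second model, so $\Pi'$ has no atom at zero and $\Pi'=\Pi$.

Let $v(h)=\int(w/w'-1)\,dk(\cdot\mid h)$. The integrand vanishes for large $t$, so $|v(h)|\le Ce^{-\eta h^2}$ by (D). Substituting $h=s\theta$ and using (P), we obtain the asymptotic expansion
$$\tilde G(s)-1=\int v(s\theta)\,\Pi(d\theta)\ \sim\ \sum_{j\ge0}\pi_j\,s^{-\gamma-dj}\int_0^\infty v(h)\,h^{\gamma+dj-1}dh\qquad(s\to\infty).\tag{3}$$
The remainder after $J$ terms is $O(s^{-\gamma-dJ})$, because the region $\theta\ge\theta_0$ contributes an exponentially small amount. In the same way, $G-1$ has an expansion in powers $s^{-e}$ with $e\in\mathcal E=\{\gamma+dj:j\ge0\}$.

Suppose (3) has a first nonzero term $\beta s^{-e}$. By (1),
$$G+\tilde G-2=(\tilde G-1)^2/\tilde G=\beta^2s^{-2e}(1+o(1)).$$
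The left side has an expansion with exponents in $\mathcal E$, so $2e\in\mathcal E$. This would make $\gamma/d$ an integer, contrary to (P).

So every integral in (3) vanishes. The image of $v(h)h^{\gamma-1}dh$ under $h\mapsto h^d$ is then a finite signed measure with exponentially decaying tails and all moments zero. Its Fourier transform is analytic in a strip and has all derivatives zero at the origin, so the measure is zero. Thus $v=0$ and $\tilde G=1$, and (1) gives $F=F'$ for all $s\ge0$.

*Step 3: $K=K'$.* Fix a Borel set $A$ and let $\zeta(h)=K(A\mid h)-K'(A\mid h)$. By Step 2,
$$\int\zeta(s\theta)\,\Pi(d\theta)=0$$
for all $s\ge0$, and for all real $s$ in the signed case. Taking $s=0$ gives $\zeta(0)=0$. As $\zeta$ is bounded and smooth on $\mathbb R$, we have $|\zeta(h)|\le C\min(|h|,1)$.

Let $\zeta_e$ and $\zeta_o$ be the even and odd parts of $\zeta$. In the two-sided case, $\zeta_o=0$. For $s>0$,
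$$E\,\zeta_e(s|\theta|)=0,\qquad E[\operatorname{sgn}(\theta)\,\zeta_o(s|\theta|)]=0.$$
Choose $\epsilon\in(0,1)$ with $E|\theta|^\epsilon<\infty$. On the strip $0<\operatorname{Re}z<\epsilon$, define $\hat\zeta_e(z)=\int_0^\infty\zeta_e(h)h^{-z-1}dh$, and define $\hat\zeta_o$ likewise. Multiplying by $s^{-z-1}$, integrating over $s>0$ and applying Fubini's theorem gives
$$\hat\zeta_e(z)\,E\big[|\theta|^z1\{\theta\ne0\}\big]=0,\qquad \hat\zeta_o(z)\,E\big[\operatorname{sgn}(\theta)|\theta|^z\big]=0.$$

All four factors are analytic on the strip, and on a vertical line each is the Fourier transform of a finite signed measure. By nondegeneracy, the first expectation is not identically zero. In the signed case, neither is the second. Hence $\hat\zeta_e=\hat\zeta_o=0$, and Fourier uniqueness gives $\zeta=0$. Undoing the rescaling of $w'$ proves (i).

*Step 4: Part (ii).* If $k'=k_0$, then (i) gives $k=(\kappa w'/w)\,k_0$. Taking total masses,
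$$\int(\kappa w'/w-1)\,dk_0(\cdot\mid h)=0\quad\text{for all }h.$$
A bounded function whose convolution with the normal density vanishes is zero almost everywhere. In the two-sided case, apply this to the even extension. Thus $\kappa w'=w$ almost everywhere and $k=k_0$. The converse follows in the same way from (i).

*Step 5: Part (iii).* Let $g=w/(\kappa w')-1$. By (i), $k'=(1+g)k$, so $\int g\,dk(\cdot\mid h)=0$ for all $h$. The function $g$ is bounded and is rational on each of finitely many intervals.

Suppose $g\not\equiv0$, and consider the last interval on which it is not identically zero. It has finitely many zeros there. So there are $a<b\le\infty$ such that $g$ has a strict constant sign on $(a,b)$ and vanishes on $[b,\infty)$.

Choose a nondegenerate interval $[a_1,b_1]\subset(a,b)$, and let $g_0>0$ be the minimum of $|g|$ on it. By $k\ge\epsilon k_0$ and (U),
$$\Big|\int g\,dk(\cdot\mid h)\Big|\ge\epsilon g_0\{\Phi(b_1-h)-\Phi(a_1-h)\}-\|g\|_\infty\Phi(a-h).$$
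The right side is positive for large $h$, a contradiction. So $g\equiv0$. ∎

### A.4 Proofs of Theorem 3 and Corollary 1

We use the inequality of Kiefer (1961). There is an absolute constant $C$ such that the empirical CDF $\hat H$ of an i.i.d. sample from any bivariate CDF $H$ satisfies
$$\Pr\big(\sqrt n\,\|\hat H-H\|_\infty>x\big)\le Ce^{-x^2}.\tag{4}$$
Let $R$ be the population version of $R_n$. Then $|R_n-R|\le3\|\hat H-H\|_\infty$, where $H$ is the CDF of $(\tilde T,S)$. In particular, the critical value is at most $C/\sqrt n$.

*Part (i).* Given $(\theta_i,S_i)$, the variable $\tilde T_i$ has distribution $k_0(\cdot\mid\underline s\theta_i)$. So $\tilde T_i$ is independent of $S_i$. Write both as quantile transforms of independent uniform variables. Then $R_n$ is at most the statistic computed from those uniform variables.

*Part (ii).* By (4), it suffices to show that $R>0$. Suppose instead that $\tilde T$ and $S$ are independent. Let $\chi(\xi\mid s)$ be the characteristic function of $f(\cdot\mid s)$, symmetrized in the two-sided case. By continuity, for each $u$ the quantity
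$$\chi(u\underline s/s\mid s)\exp\{-u^2(1-\underline s^2/s^2)/2\}$$
is constant in $s$ on an interval $[a,b]$ in the support of $S$. Comparing $s$ with $b$ and setting $u=\xi s/\underline s$ gives
$$\chi(\xi\mid s)=\chi(\xi s/b\mid b)\,e^{-\xi^2\sigma_s^2/2},\qquad\sigma_s^2=1-s^2/b^2 .$$
So, for $s\in[a,b)$, the measure $f(\cdot\mid s)$ equals the distribution $f^*(\cdot\mid s)$ of $(s/b)X+\sigma_sZ$, where $X\sim f(\cdot\mid b)$ is independent of $Z$. In the two-sided case, take absolute values.

For bounded $A$, the function $f^*(A\mid\cdot)$ is real analytic on $(0,b)$. Indeed, in a complex neighborhood of any point of $(0,b)$, $\operatorname{Re}(s^2/\sigma_s^2)$ is bounded below by a positive constant. The density $\sigma_s^{-1}\phi((t-sX/b)/\sigma_s)$ is then bounded there, uniformly in $X$ and in bounded $t$.

Lemmas 1 and 2 now give $f=f^*$ on $(0,b)$. Letting $s\downarrow0$ yields $\nu=k_0(\cdot\mid0)$, a contradiction.

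*Part (iii).* Without publication bias, the distribution of $S$ does not depend on $\tau$. The difference between the joint CDF and the product of its marginals is then linear in $k$, and it vanishes at $k_0$. Hence $R=\tau R^{(1)}$, where $R^{(1)}>0$ by the proof of (ii). The claim follows from (4). ∎

*Proof of Corollary 1.* The level follows from (4). For consistency, we first show that $\mathcal H$ is weakly compact.

Along a subsequence of any sequence of models generating $\mathcal H$, the distributions of $\theta$ and $S$ converge weakly, and $w$ converges weak-$*$ in $L^\infty$. Let $\psi$ be bounded and continuous. The products of $\psi(\cdot,s)$ with the density of $k_0(\cdot\mid s\theta)$, for $|\theta|\le B$ and $s\in[\underline s,\bar s]$, form a compact subset of $L^1$. Their integrals against $w$ therefore converge uniformly in $(s,\theta)$. So the published distributions converge weakly to the one generated by the limits.

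By Theorem 2(ii), the true CDF is not in $\mathcal H$. Uniform convergence of CDFs implies weak convergence, so its supremum distance from $\mathcal H$ is positive. Now apply (4). ∎

### A.5 Proof of Theorem 4

Let $\mathcal X=[\underline s^{\,q},\bar s^{\,q}]$, let $\|\cdot\|$ be the supremum norm on $\mathcal X$, and let $|\mathcal X|$ be its length. Let $\mathrm{Ch}_m$ be the Chebyshev polynomial of degree $m$, transferred affinely from $[-1,1]$ to $\mathcal X$. Put $\rho=e^{qb^*}$.

We use the following classical facts (Rivlin, 1990). For every polynomial $P$ of degree at most $m$,
$$\Big\|\frac{dP}{dx}\Big\|\le\frac{2m^2}{|\mathcal X|}\|P\|,\qquad |P(0)|\le|\mathrm{Ch}_m(0)|\,\|P\|,\qquad |\mathrm{Ch}_m(0)|=\frac{\rho^m+\rho^{-m}}2.\tag{5}$$

*Coverage.* Regard $a=F(A\mid s)$ and $c=c(s)$ as functions of $x=s^q$. They are entire in $x$, since they are even in $s$ when $q=2$. By Lemma 1(a), their moduli are at most $e^{VB^2|s|^2/2}$. Cauchy's estimates then give $(a,c)\in\mathcal C$. Also, $\alpha^*=a(0)/c(0)$.

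The variables $\xi_i=W_ic(x_i)-a(x_i)$ are independent and centered, and each lies in an interval of length at most one. The maximal inequality of Hoeffding (1963) gives
$$\Pr\Big(\max_l\Big|\sum_{i\le l}\xi_i\Big|>n\lambda_n\Big)\le2e^{-2n\lambda_n^2}=\delta.$$

*Length.* Let $(a,c)$ and $(a^*,c^*)$ both satisfy the constraints defining $I_n$, with residuals $\xi_i$ and $\xi_i^*$. Put $\Delta=ac^*-a^*c$. The two corresponding points of $I_n$ differ by at most $|\Delta(0)|/\underline w^2$, and
$$\Delta(x_i)=c(x_i)\,\xi_i^*-c^*(x_i)\,\xi_i.\tag{6}$$

Since $i^i(j-i)^{j-i}\ge(j/2)^j$, the $j$th Taylor coefficient of $\Delta$ is at most $2(j+1)(2eVB^2/(qj))^{qj/2}$ in absolute value. The Taylor polynomial $P$ of $\Delta$ of degree $m$ therefore satisfies
$$\|\Delta-P\|\le C^mm^{-qm/2}.$$
Take the smallest $m$ for which this bound is at most $n^{-1/2}$. Then $m=(1+o(1))\log n/(q\log\log n)$.

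The functions $c$ and $c^*$ and their derivatives are bounded on $\mathcal X$, uniformly over $\mathcal C$. By (5), the supremum and total variation of $cP$ and $c^*P$ on $\mathcal X$ are at most $Cm^2\|P\|$. Summation by parts in (6) gives
$$\Big|\frac1n\sum_i\Delta(x_i)P(x_i)\Big|\le C\lambda_nm^2\|P\|.$$
It follows that $n^{-1}\sum_iP(x_i)^2\le Cm^2n^{-1/2}\|P\|$.

By (5), $|P|\ge\|P\|/2$ on a subinterval of $\mathcal X$ of length $|\mathcal X|/(4m^2)$. Since $m=o(\log n)$ and the design is spread out, this subinterval contains at least $n/(Cm^2)$ of the $x_i$ for large $n$. Combining the two bounds gives $\|P\|\le Cm^4n^{-1/2}$. Therefore
$$|\Delta(0)|=|P(0)|\le Cm^4\rho^mn^{-1/2}=r_n(b^*+o(1)).$$
This proves (i).

*Lower bound.* For complex $z$, let $u_z(y)=\sqrt2\exp(-y^2/2+2zy-z^2)$. Direct calculation gives
$$E\,u_z(h+Z)=e^{zh-h^2/4},\qquad |u_z(y)|\le\sqrt2\,e^{|z|^2}.$$
Let $u^{(j)}$ be the $j$th derivative of $u_z$ in $z$ at $z=0$. Then $E\,u^{(j)}(h+Z)=h^je^{-h^2/4}$. Cauchy's estimate on the circle $|z|=\sqrt j$ gives $\sup_y|u^{(j)}(y)|\le\sqrt2\,e^jj^{j/2}$. For even $j$, the function $u^{(j)}$ is even.

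Write $\mathrm{Ch}_m((h/B)^q)=\sum_{j\le qm}p_jh^j$. The Chebyshev recursion gives $\sum_j|p_j|\le C^m$. Put
$$\epsilon_n=\frac{n^{-1/2}}{\log n},\qquad u=\pm\,\epsilon_n\sum_jp_ju^{(j)}.$$
Then $|u|\le\epsilon_nC^m(qm)^{qm/2}$. Take the largest $m$ for which this bound is at most one. Again $m=(1+o(1))\log n/(q\log\log n)$. Define
$$\omega(h)=E\,u(h+Z)=\pm\,\epsilon_n\,\mathrm{Ch}_m((h/B)^q)\,e^{-h^2/4}.$$
With the appropriate sign, (5) gives $\omega(0)\ge\epsilon_n\rho^m/2$, while $|\omega(Bs_i)|\le\epsilon_n$ for every $i$.

Let $\theta\equiv B$ and $w\equiv1$. The researcher draws $T_1,T_2,T_3$ independently from $k_0(\cdot\mid h)$. She reports $\max(T_1,T_2)$ with probability $(1+u(T_3))/2$, and $\min(T_1,T_2)$ otherwise. This strategy satisfies Assumption 1 with $V=3$. In the two-sided case $u$ is even, so $E\,u(T_3)=\omega(h)$ in both cases.

Let $\Psi_h$ be the CDF of $k_0(\cdot\mid h)$. Then
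$$k(dt\mid h)=\{1+\omega(h)(2\Psi_h(t)-1)\}\,k_0(dt\mid h).$$
At $h=0$, integrating over $A$ gives
$$\alpha^*-\alpha=\alpha(1-\alpha)\,\omega(0)\ge r_n(b^*-o(1)).$$
The $\chi^2$ divergence of observation $i$ from its honest counterpart is $\omega(Bs_i)^2/3$. For the whole sample it is at most $(1+\epsilon_n^2/3)^n-1$, which tends to zero. So does the total variation distance, which proves (ii). ∎
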